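# The classification of irreducibly full spark groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group is *irreducibly full spark* if each of its irreducible complex representations has an orbit in general linear position. Malikiosis and Oussa proved that $\mathbb Z_p\rtimes H$ has this property for $p$ prime and $H\le\mathbb Z_p^\times$. We determine all such groups. Besides theirs and the abelian groups, they are exactly the affine groups $\mathrm{AGL}_1(q)$, for all prime powers $q$, and the alternating group $A_5$. We also decide which irreducible representations of $\mathrm{GL}_2(q)$ are full spark modulo the centre. Finally, we extend the results on $\mathbb Z_N\rtimes H$ to moduli $N$ with arbitrarily many prime factors.

## 1. Introduction

Let $\pi$ be an irreducible unitary representation of dimension $d$ of a finite group $G$, and let $Z$ be a central subgroup. A vector $v$ is a *window modulo $Z$* if $\pi(g_1)v,\dots,\pi(g_d)v$ are linearly independent whenever the $g_i$ lie in distinct cosets of $Z$. If a window exists, $\pi$ is *full spark modulo $Z$*. We omit "modulo $Z$" when $Z=1$. By Schur's lemma, a window generates an equal norm tight frame. Following [MO], $G$ is *irreducibly full spark* if all its irreducible representations are full spark.

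### Previous results

Chebotarëv proved that all minors of a Fourier matrix of prime order are nonzero. Alexeev, Cahill and Mixon [ACM] characterized full spark harmonic frames of prime power order. Full spark Gabor frames over cyclic groups exist in prime dimensions [LPW] and in all dimensions [M]; see [Li] for recent explicit windows. Oussa and Sheehan [OS] treated dihedral groups.

The strongest results I know on the present problem are those of Malikiosis and Oussa [MO].

* For $p$ prime and $H\le\mathbb Z_p^\times$, the group $\mathbb Z_p\rtimes H$ is irreducibly full spark.
* For $H\le\mathbb Z_N^\times$, the faithful irreducible representations of $\mathbb Z_N\rtimes H$ can be full spark only if the elements of $H$ are distinct modulo every prime factor of $N$. This condition is sufficient when $N$ is a prime power or $H=\{\pm1\}$.

They remark that nonabelian irreducibly full spark groups seem rare, and they ask for a characterization of full spark representations. I know of no other nonabelian irreducibly full spark groups in the literature.

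### New results

**Theorem A.** *A finite group is irreducibly full spark if and only if it is isomorphic to one of the following:*

1. *an abelian group;*
2. *$\mathbb Z_p\rtimes H$, with $p$ prime and $H\le\mathbb Z_p^\times$;*
3. *$\mathrm{AGL}_1(q)=\mathbb F_q\rtimes\mathbb F_q^\times$, with $q$ a prime power;*
4. *$A_5$.*

The new parts are family (3) for non-prime $q$, the nonsolvable example (4), and the completeness of the list. The proof uses the Feit–Thompson theorem and a theorem of Suzuki, but not the classification of finite simple groups.

Now let $q\ge3$. Up to twisting by characters of the determinant, the irreducible representations of $\mathrm{GL}_2(q)$ of dimension greater than one are as follows [FH, §5.2]:

* the Steinberg representation $\mathrm{St}$, of dimension $q$, on functions on $\mathbb P^1(\mathbb F_q)$ modulo constants;
* the principal series $I(\alpha)$, of dimension $q+1$, where $\alpha\ne1$ is a character of $\mathbb F_q^\times$;
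* the cuspidal representations $C(\theta)$, of dimension $q-1$, where $\theta$ is a character of $\mathbb F_{q^2}^\times$ with $\theta^{q-1}\neq1$.

Twisting does not affect the full spark property.

**Theorem B.** *Modulo the centre of $\mathrm{GL}_2(q)$:*

1. *$\mathrm{St}$ is full spark;*
2. *$I(\alpha)$ is full spark if and only if $\alpha$ has order $q-1$;*
3. *$C(\theta)$ is full spark if and only if $\theta^{q-1}$ has order $q+1$.*

The windows in (1) and (2) are explicit. In particular, Corollary 5 gives a full spark tight frame of $q^3-q$ vectors in $\mathbb C^{q+1}$, whose entries are roots of unity and whose coherence is $O(q^{-1/2})$.

Finally, let $H\le\mathbb Z_N^\times$. The faithful irreducible representations of $\mathbb Z_N\rtimes H$ act on $\mathbb C^H$ by
$$(\pi_\omega(b,a)v)(h)=\omega^{hb}\,v(ha),$$
where $\omega$ is a primitive $N$-th root of unity. Write $\varphi$ for Euler's function.

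**Theorem C.** *Let $|H|=d\geq2$, and suppose that every prime factor of $N$ other than the smallest exceeds $(2d)^{d\varphi(d)}$. Then $\pi_\omega$ is full spark if and only if the elements of $H$ are distinct modulo every prime factor of $N$. In that case $H$ is cyclic, and $v(h)=\exp(\iota(h))$ is a window for every faithful character $\iota$ of $H$.*

I do not know whether the size hypothesis in Theorem C can be removed.

## 2. A necessary condition

The first lemma extends the uniform distribution condition of [ACM] from harmonic frames to arbitrary groups.

**Lemma 1.** *Let $\pi$ have dimension $d$ and be full spark modulo $Z$, with $Z$ acting by the character $\varepsilon$. Let $A\ge Z$ be an abelian subgroup of $G$, and put $n=|A:Z|$. Then each of the $n$ characters of $A$ extending $\varepsilon$ occurs in $\pi|_A$ with multiplicity $\lfloor d/n\rfloor$ or $\lceil d/n\rceil$.*

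*Proof.* Let $v$ be a window, and let $W=\operatorname{Ind}_Z^A\varepsilon$ be the sum of these $n$ characters. For any $m$ distinct cosets $Ag_1,\dots,Ag_m$, the span of the sets $\pi(Ag_i)v$ is a quotient of the $A$-module $W^{\oplus m}$. Since $v$ is a window, this span has dimension $\min(mn,d)$.

Irreducibility gives $d\le|G:Z|$, so there are at least $\lceil d/n\rceil$ cosets. Taking $m=\lfloor d/n\rfloor$ shows that $\pi|_A$ contains $W^{\oplus m}$. Taking $m=\lceil d/n\rceil$ shows that $\pi|_A$ is a quotient of $W^{\oplus m}$. ∎

Suppose $Z=1$, and let $\chi$ be the character of $\pi$. Write $d=mn+r$ with $0\le r<n$. By Lemma 1 and orthogonality,
$$\sum_{a\in A\setminus\{1\}}|\chi(a)|^2=n\big(r(m+1)^2+(n-r)m^2\big)-d^2=r(n-r).\tag{1}$$

**Lemma 2.** *If $\chi$ is the character of a full spark representation of dimension $d$, and $\chi(g)=0$, then the order of $g$ divides $d$.*

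*Proof.* Let $\lambda$ be a faithful linear character of $\langle g\rangle$, and put $\eta=1+\lambda+\dots+\lambda^{d-1}$. On every subgroup $A$ of $\langle g\rangle$, the multiplicities in $\eta|_A$ differ by at most one. Hence $\eta$ also satisfies (1), and
$$\sum_{a\in A}|\chi(a)|^2=\sum_{a\in A}|\eta(a)|^2\qquad\text{for all }A\le\langle g\rangle.$$
By Möbius inversion, $|\chi|^2$ and $|\eta|^2$ have the same sum over the generators of $\langle g\rangle$. The values of $\chi$ at these generators are Galois conjugates of $\chi(g)=0$. Thus $\eta(g)=0$, and so $\lambda(g)^d=1$. ∎

## 3. The groups $\mathrm{AGL}_1(q)$ and $\mathrm{GL}_2(q)$

Let $q$ be a power of the prime $p$. As in the classical proofs of Chebotarëv's theorem, we show that determinants are nonzero by reducing them modulo $p$. Multiplicative characters are extended by $\psi(0)=0$.

**Lemma 3.** *Let $E$ be a finite field and $\psi$ a faithful character of $E^\times$. If a matrix $(m_{ij})$ over $E$ is nonsingular, then so is the complex matrix $(\psi(m_{ij}))$.*

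*Proof.* A generator $\gamma$ of $E^\times$ is a root of the cyclotomic polynomial of order $|E|-1$. Hence $\psi(\gamma)\mapsto\gamma$ defines a ring homomorphism $\mathbb Z[\psi(\gamma)]\to E$. It sends $\psi(z)$ to $z$, and therefore sends $\det(\psi(m_{ij}))$ to $\det(m_{ij})$. ∎

We apply this to Cauchy matrices. Let $x_1,\dots,x_m\in E^2$ be pairwise non-proportional. Let $\ell_1,\dots,\ell_m$ be pairwise non-proportional linear forms in $X_1,X_2$, with every $\ell_j(x_i)\neq0$.

Then $(1/\ell_j(x_i))$ is nonsingular. Indeed, a relation among its columns gives a binary form $\sum_jc_j\prod_{k\ne j}\ell_k$ of degree $m-1$ with $m$ projective zeros. This form is therefore zero, and evaluation at the zero of $\ell_j$ gives $c_j=0$. Lemma 3, applied to $\bar\psi$, now gives
$$\det\big(\psi(\ell_j(x_i))\big)\ne0.\tag{2}$$

**Proposition 4.** *The group $\mathrm{AGL}_1(q)$ is irreducibly full spark.*

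*Proof.* We may assume $q\ge3$. The only irreducible representation of dimension greater than one is the space of functions on $\mathbb F_q$ modulo constants.

Choose $t\in\mathbb F_{q^2}\setminus\mathbb F_q$ and a faithful character $\psi$ of $\mathbb F_{q^2}^\times$. Put $v(x)=\psi(x-t)$. Then
$$v(ax+b)=\psi(a)\,\psi(x-s_{a,b}),\qquad s_{a,b}=(t-b)/a.$$
The elements $s_{a,b}$ are distinct and lie outside $\mathbb F_q$. Apply (2) to the $q$ vectors $(x,1)$, the form $X_2$, and any $q-1$ of the forms $X_1-s_{a,b}X_2$. It shows that any $q-1$ translates of $v$, together with the constant function $1$, are independent. So $v$ is a window. ∎

### Proof of Theorem B

Let $G=\mathrm{GL}_2(q)$, with centre $Z$. It acts on functions of a row vector by $(gf)(x)=f(xg)$. The space $I(\alpha)$ consists of the functions on $\mathbb F_q^2\setminus\{0\}$ satisfying $f(ax)=\alpha(a)f(x)$. We use the following character values [FH, §5.2].

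| Class | $I(\alpha)$ | $C(\theta)$ |
|---|---|---|
| scalar $a$ | $(q+1)\alpha(a)$ | $(q-1)\theta(a)$ |
| non-semisimple, eigenvalue $a$ | $\alpha(a)$ | $-\theta(a)$ |
| eigenvalues $a\ne b$ in $\mathbb F_q$ | $\alpha(a)+\alpha(b)$ | $0$ |
| eigenvalues $\lambda,\lambda^q\notin\mathbb F_q$ | $0$ | $-\theta(\lambda)-\theta(\lambda^q)$ |

**Necessity in (2) and (3).** Suppose $\alpha$ is not faithful. Then $A=\{\operatorname{diag}(a,b):\alpha(a)=\alpha(b)\}$ properly contains $Z$. With $\mu(\operatorname{diag}(a,b))=\alpha(a)$, the table gives the character identity
$$I(\alpha)|_A=\frac{q-1}{|A:Z|}\operatorname{Ind}_Z^A(\mu|_Z)+2\mu.$$

Suppose instead that $\theta^{q-1}$ has order less than $q+1$. Embed $\mathbb F_{q^2}^\times$ in $G$ by its action on $\mathbb F_{q^2}\cong\mathbb F_q^2$. Then $A=\ker\theta^{q-1}$ properly contains $Z$, and
$$C(\theta)|_A=\frac{q+1}{|A:Z|}\operatorname{Ind}_Z^A(\theta|_Z)-2\,\theta|_A.$$

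In each case two multiplicities differ by $2$. By Lemma 1, the representation is not full spark modulo $Z$.

**Setup for sufficiency.** Put $E=\mathbb F_{q^3}$. Fix $t\in E\setminus\mathbb F_q$ and a faithful character $\psi$ of $E^\times$. A fixed point of a nontrivial Möbius transformation over $\mathbb F_q$ has degree at most $2$ over $\mathbb F_q$. Therefore $G/Z$ acts freely on $\mathbb P^1(E)\setminus\mathbb P^1(\mathbb F_q)$.

Put $\ell=X_1-tX_2$. The forms $g\ell$, for $g$ in distinct cosets of $Z$, are then pairwise non-proportional. None of them vanishes at a point of $\mathbb F_q^2\setminus\{0\}$.

We will also use that reduction $\mathbb Z_n^\times\to\mathbb Z_m^\times$ is surjective when $m\mid n$.

**Sufficiency in (2).** If $\alpha$ is faithful, this surjectivity lets us choose $\psi$ extending $\alpha$. Then $\psi\circ\ell\in I(\alpha)$. It is a window modulo $Z$ by equation (2), applied to representatives of the $q+1$ points of $\mathbb P^1(\mathbb F_q)$.

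**Proof of (1).** Let $v=\bar\psi\circ(X_2/\ell)$, a function on $\mathbb P^1(\mathbb F_q)$. For $g_1,\dots,g_q$ distinct modulo $Z$, put $\ell_j=g_j\ell$ and $m_j=g_jX_2$. Suppose that
$$c_0+\sum_{j=1}^q c_j\,m_j/\ell_j=0\quad\text{on }\mathbb P^1(\mathbb F_q),\qquad c_j\in E.$$
Clearing denominators gives a form of degree $q$ with $q+1$ projective zeros, so this form is zero. Since $m_j$ is not proportional to $\ell_j$, evaluation at the zero of $\ell_j$ gives $c_j=0$ for $j\geq1$. Then $c_0=0$ as well.

By Lemma 3, the complex functions $1,g_1v,\dots,g_qv$ are independent. Hence the class of $v$ is a window for $\mathrm{St}$ modulo $Z$.

**Sufficiency in (3).** Write $\theta=\theta_0^j$ with $\theta_0$ faithful. The hypothesis says that $\gcd(j,q+1)=1$. Twisting changes $j$ by an arbitrary multiple of $q+1$. We may therefore assume that $\theta$ is faithful.

Let $R$ be the ring obtained from the $p$-adic integers by adjoining a primitive $(q^2-1)$-th root of unity. Then $R/pR=F:=\mathbb F_{q^2}$. Embed $R$ in $\mathbb C$ so that the Teichmüller character $F^\times\to R^\times$ becomes $\theta$. Let $S_n$ be the $FG$-module of binary forms of degree $n$.

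*Claim. $C(\theta)$ has an $RG$-lattice $\Lambda$ with $\Lambda/p\Lambda\cong\det\otimes S_{q-2}$.*

This lattice is essentially the rank two case of Lusztig's discrete series [Lu]. Here is a direct construction.

Since $\binom{q-1}{i}\equiv(-1)^i\pmod p$, the forms $(X_1+bX_2)^{q-1}$, $b\in\mathbb F_q$, are a basis of $S_{q-1}$. Thus $S_{q-1}$ is free over a Sylow $p$-subgroup of $G$. It is therefore projective, and so is $S_1\otimes S_{q-1}$.

By [Se, §§14.4, 16.2, 18.1], the module $S_1\otimes S_{q-1}$ lifts to a projective $RG$-lattice $Q$. The character of $Q$ vanishes on elements of order divisible by $p$, and elsewhere equals the Brauer character of $S_1\otimes S_{q-1}$.

Multiplication of forms gives an exact sequence
$$0\to\det\otimes S_{q-2}\to S_1\otimes S_{q-1}\to S_q\to0.$$
Let $I_R$ be the lattice of $R$-valued functions in $I(\theta|_{\mathbb F_q^\times})$. Restricting forms to $\mathbb F_q^2\setminus\{0\}$ gives $S_q\cong I_R/pI_R$. Indeed, both spaces have dimension $q+1$, and a nonzero form of degree $q$ cannot have $q+1$ projective zeros.

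By projectivity, the surjection $Q\to S_q$ lifts to a map $Q\to I_R$. This map is surjective by Nakayama's lemma. Its kernel $\Lambda$ is an $R$-direct summand of $Q$, so $\Lambda/p\Lambda\cong\det\otimes S_{q-2}$.

The Brauer character of $S_{q-1}$ equals $q$ at scalars. At an element with distinct eigenvalues $\lambda,\mu$, it equals
$$\frac{\theta(\lambda)^q-\theta(\mu)^q}{\theta(\lambda)-\theta(\mu)}.$$
This is $1$ if $\lambda,\mu\in\mathbb F_q$, and $-1$ otherwise. On the four types of class in the table, the character of $Q$ is therefore
$$2q\,\theta(a),\qquad0,\qquad\theta(a)+\theta(b),\qquad-\theta(\lambda)-\theta(\lambda^q).$$
Subtracting the character of $I_R$ gives the character of $C(\theta)$. This proves the claim.

Now let $g_1,\dots,g_{q-1}$ be distinct modulo $Z$. In a basis of the dual lattice $\Lambda^*$, the function $\det(g_1v,\dots,g_{q-1}v)$ is a polynomial in $v$ with coefficients in $R$. Reduce it modulo $p$, extend scalars to $\overline F$, and take $v$ to be evaluation at $(t,1)$.

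The vectors $g_iv$ are then nonzero multiples of the evaluations at the points $(t,1)g_i^{-1}$. These are $q-1$ distinct projective points, so the evaluations are independent on forms of degree $q-2$. Thus the polynomial is nonzero.

A complex vector at which none of these finitely many polynomials vanishes is a window for $C(\theta)^*$ modulo $Z$. Complex conjugation gives one for $C(\theta)$. ∎

**Corollary 5.** *Let $q\geq3$ and let $\psi$ be a faithful character of $\mathbb F_{q^3}^\times$. The $q^3-q$ vectors*
$$f_s=\big(1,(\psi(x-s))_{x\in\mathbb F_q}\big)\in\mathbb C^{q+1},\qquad s\in\mathbb F_{q^3}\setminus\mathbb F_q,$$
*form a full spark tight frame. They satisfy $\|f_s\|^2=q+1$ and $|\langle f_s,f_{s'}\rangle|\le5\sqrt q+1$ for $s\ne s'$.*

*Proof.* Since $|G/Z|=q^3-q$, these vectors are, up to unimodular factors, the orbit modulo $Z$ of the window $\psi\circ\ell$. This gives full spark and tightness.

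For the inner products, we use Katz's bound [K]. If $B=\mathbb F_q[u]$ is an étale algebra of dimension $n$ and $\xi$ is a nontrivial character of $B^\times$, then
$$\Big|\sum_{x\in\mathbb F_q}\xi(x-u)\Big|\le(n-1)\sqrt q.$$
If $s,s'$ are not conjugate over $\mathbb F_q$, take $B=E\times E$, $u=(s,s')$ and $\xi=(\psi,\bar\psi)$. If $s'=s^{q^j}$ with $j\in\{1,2\}$, take $B=E$, $u=s$ and $\xi=\psi^{1-q^j}$. ∎

## 4. The groups $\mathbb Z_N\rtimes H$

As in [LPW, M, MO], we look for a term of a Laplace expansion that cannot cancel. We find it by a planar rearrangement argument.

Let $U$ be a finite subset of a field, and let $X$ be a multiset of $|U|$ elements of the same field. An *arrangement* is a function $y$ on $U$ whose multiset of values is $X$. Its *sum* is $\sum_{u\in U}u\,y(u)$. An arrangement is *isolated* if no other arrangement has the same sum. Over $\mathbb C$, the convex hull of these sums also arises in point set alignment [BCS].

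**Lemma 6.** *Over $\mathbb C$, an isolated arrangement always exists.*

*Proof.* Multiply $X$ by a unimodular number so that distinct sums have distinct real parts. Call an arrangement *optimal* if its sum has the largest real part. All optimal arrangements have the same sum. It suffices to show that only one is optimal.

Write $U=\{u_1,\dots,u_k\}$, and let $u_i\mapsto x_i$ be optimal. Linear programming duality for the assignment problem gives real numbers $a_j,b_i$ such that the affine functions $L_i(z)=\operatorname{Re}(x_iz)-b_i$ satisfy
$$L_i(u_j)\le a_j=L_j(u_j)\qquad\text{for all }i,j.$$
For a permutation $\sigma$, the arrangement $u_{\sigma(i)}\mapsto x_i$ is optimal exactly when $L_i(u_{\sigma(i)})=a_{\sigma(i)}$ for all $i$. Also, $x_i=x_j$ implies $L_i=L_j$, because $L_i-L_j$ is then a constant that is nonnegative at $u_i$ and nonpositive at $u_j$.

Draw an arrow $i\to j$ if $L_i(u_j)=a_j$ and $x_i\ne x_j$. Suppose that $\sigma$ gives a second optimal arrangement. Then $x_i$ is nonconstant along some cycle of $\sigma$. Keeping only the first index of each run of equal values in that cycle gives a directed cycle of arrows.

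Choose a shortest directed cycle and relabel it $1\to2\to\dots\to m\to1$. From now on, indices belong to this cycle and are read modulo $m$. The corresponding cyclic permutation is optimal, so
$$\sum_{i=1}^m x_i(u_{i+1}-u_i)=0.\tag{3}$$
For $m=2$ this reads $(x_1-x_2)(u_2-u_1)=0$, which is false. Hence $m\ge3$.

The values $x_1,\dots,x_m$ are distinct, since $x_i=x_j$ with $i\ne j$ would give an arrow $i\to j+1$ and a shorter cycle. Minimality then also gives $L_i(u_j)<a_j$ unless $j\in\{i,i+1\}$.

It follows that on the open segment $(u_i,u_{i+1})$, the function $L_i$ is strictly larger than every other $L_j$. At each vertex $u_i$, two of the functions attain the maximum. So the open segments are disjoint and contain no vertices. Thus $u_1\cdots u_m$ is a simple polygon, with connected interior $\Omega$.

Let $\Omega_i\subset\Omega$ be the region where $L_i$ is strictly largest. Each $\Omega_i$ is nonempty, since it contains the points of $\Omega$ near the midpoint of $(u_i,u_{i+1})$. Let $w_{ij}$ be the length of the common boundary of $\Omega_i$ and $\Omega_j$ inside $\Omega$. Since $\Omega$ is connected, some $w_{ij}$ is positive.

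Apply the divergence theorem to the constant field $\nabla L_i$ on $\Omega_i$, and add over $i$. The edges of the polygon contribute $\pm\operatorname{Im}\sum_ix_i(u_{i+1}-u_i)$, with the sign determined by the orientation. On an interior boundary, the normal pointing from $\Omega_i$ to $\Omega_j$ has the direction of $\nabla L_j-\nabla L_i$. That boundary therefore contributes $-|x_i-x_j|w_{ij}$. Hence
$$\pm\operatorname{Im}\sum_{i=1}^mx_i(u_{i+1}-u_i)=\sum_{i<j}|x_i-x_j|\,w_{ij}>0,$$
contradicting (3). ∎

**Lemma 7.** *Let $p>(2d)^{d\varphi(d)}$ be prime, and let $U$ be contained in a subgroup of order $d$ of $\mathbb F_p^\times$. Then every multiset of $|U|$ elements of $\mathbb F_p$ has an isolated arrangement.*

*Proof.* Let $\zeta=e^{2\pi i/d}$. Choose a ring homomorphism $\rho:\mathbb Z[\zeta]\to\mathbb F_p$ sending $\zeta$ to a generator of the subgroup. Lift each $u\in U$ to a power $\hat u$ of $\zeta$.

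Let $c=(c_1,\dots,c_m)$ list the distinct values of the multiset, so $m\le d$. Regard arrangements as maps $y:U\to\{1,\dots,m\}$ with prescribed fibre sizes, and put
$$T_y(z)=\sum_{u\in U}\hat u\,z_{y(u)}.$$
Let $\mathcal T$ be the set of linear forms $T_y-T_{y'}$ whose reductions under $\rho$ vanish at $c$.

Consider the coefficient matrix of the forms in $\mathcal T$ together with all forms $z_i-z_j$, $i\ne j$. Under every complex embedding, each row has $\ell^1$ norm at most $2d$. Every minor therefore has algebraic norm of absolute value at most $(2d)^{d\varphi(d)}<p$. An element of $\ker\rho$ has norm divisible by $p$, so no nonzero minor lies in $\ker\rho$. Hence every set of rows has the same rank before and after reduction.

Since $c_i\ne c_j$, the form $z_i-z_j$ is not in the span of $\rho(\mathcal T)$. It is therefore not in the complex span of $\mathcal T$. Consequently $\mathcal T$ has a common zero $z\in\mathbb C^m$ with distinct coordinates.

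By Lemma 6, some $y$ satisfies $T_y(z)\ne T_{y'}(z)$ for all $y'\ne y$. Then $T_y-T_{y'}\notin\mathcal T$ for all $y'\ne y$, which says that $y$ is isolated over $\mathbb F_p$. ∎

### Proof of Theorem C

Suppose that two elements of $H$ agree modulo a prime $p\mid N$. Restrict $\pi_\omega$ to the subgroup of order $p$ in $\mathbb Z_N$. Some character occurs at least twice, while the trivial character does not occur. By Lemma 1, $\pi_\omega$ is not full spark.

Conversely, suppose the elements of $H$ are distinct modulo every prime $p\mid N$. Then $H$ embeds in $\mathbb F_p^\times$ for each such $p$, so it is cyclic. Let $p_0$ be the smallest prime factor of $N$, and let $N_0$ be the largest power of $p_0$ dividing $N$.

**Step 1.** *If $N_0\mid M\mid N$ and $\xi$ is a primitive $M$-th root of unity, then every minor of $(\xi^{hx})_{h\in H,\,x\in\mathbb Z_M}$ is nonzero.*

For $M=N_0$ we use [ACM, Theorem 9]. It says that a set of rows of a Fourier matrix of prime power order has all its maximal minors nonzero if the row indices are distributed as evenly as possible modulo every divisor of the order. This holds for every set of indices that are distinct modulo $p_0$.

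We now pass from $M$ to $Mp$, where $Mp\mid N$ and $p\ne p_0$ is prime. Let $\xi$ be a primitive $Mp$-th root of unity, and put $K=\mathbb Q(\xi^p)$. Any $p-1$ of the numbers $1,\xi,\dots,\xi^{p-1}$ are independent over $K$, for the following reasons.

* If $p\mid M$, all $p$ of them form a basis of $\mathbb Q(\xi)$ over $K$.
* If $p\nmid M$, they are, up to factors in $K^\times$, the $p$-th roots of unity. Up to scaling, the only $K$-linear relation among those roots is that their sum is zero.

Consider a minor with rows $U\subset H$ and columns $X\subset\mathbb Z_{Mp}$. For $0\le c<p$, let $X_c$ be the set of columns congruent to $c$ modulo $p$. Laplace expansion writes the minor as
$$\sum_y\pm\prod_c\det(\xi^{hx})_{h\in y^{-1}(c),\ x\in X_c}.$$
Here $y$ runs over the arrangements of the multiset $X\bmod p$ on $U$, viewed as a subset of $\mathbb F_p^\times$.

Write $x=c+px'$ for $x\in X_c$. The factor indexed by $c$ equals $\prod_{h\in y^{-1}(c)}\xi^{hc}$ times a minor of $((\xi^p)^{hx'})$. The $x'$ are distinct modulo $M$, so by induction this minor lies in $K^\times$.

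The original minor thus has the form $\sum_y\beta_y\xi^{e(y)}$. Here $\beta_y\in K^\times$, and $e(y)\in\{0,\dots,p-1\}$ represents the sum of $y$ in $\mathbb F_p$. There are at most $d!<p$ terms, and by Lemma 7 some exponent occurs exactly once. The independence noted above shows that the minor is nonzero.

**Step 2.** Put $v(h)=\exp(\iota(h))$. Choose $d$ distinct elements $(b,a)$ of the group, and let $B_a$ be the set of $b$ chosen with a given $a$. The matrix of the corresponding orbit vectors has entries $\omega^{hb}\exp(\iota(h)\iota(a))$. Its determinant is
$$\sum_y\pm\Big(\prod_{a\in H}\det(\omega^{hb})_{h\in y^{-1}(a),\ b\in B_a}\Big)\exp\Big(\sum_{h\in H}\iota(h)\iota(y(h))\Big),$$
where $y:H\to H$ runs over the maps with $|y^{-1}(a)|=|B_a|$.

By Step 1, the coefficients are nonzero algebraic numbers. The exponents are algebraic, and by Lemma 6 one of them occurs exactly once. By the Lindemann–Weierstrass theorem, exponentials of distinct algebraic numbers are independent over $\overline{\mathbb Q}$. So the determinant is nonzero. ∎

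## 5. Proof of Theorem A

### The listed groups are irreducibly full spark

This is trivial for abelian groups. For $\mathbb Z_p\rtimes H$ it is the theorem of [MO]. It also follows from Theorem C, since every irreducible representation of dimension greater than one is some $\pi_\omega$. For $\mathrm{AGL}_1(q)$ it is Proposition 4. The group $A_5\cong\mathrm{SL}_2(4)$ is covered by the next result.

**Proposition 8.** *For $q=2^e\ge4$, the group $\mathrm{SL}_2(q)$ is irreducibly full spark if and only if $q=4$.*

*Proof.* Since $q$ is even, $\mathrm{GL}_2(q)=Z\times\mathrm{SL}_2(q)$. Thus $\mathrm{SL}_2(q)$ is irreducibly full spark exactly when every irreducible representation of $\mathrm{GL}_2(q)$ is full spark modulo $Z$.

The characters $\alpha$ form a cyclic group of order $q-1$, and the characters $\theta^{q-1}$ form one of order $q+1$. By Theorem B, the condition holds exactly when $q-1$ and $q+1$ are both prime. One of them is divisible by $3$, so this happens exactly for $q=4$. ∎

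### There are no others

Let $G$ be nonabelian and irreducibly full spark. In a full spark representation of dimension at least two, no nonidentity element acts as a scalar. Hence $Z(G)=1$, and every irreducible representation of dimension at least two is faithful. Every proper quotient of $G$ is therefore abelian, so $G'$ is the unique minimal normal subgroup.

**The solvable case.** By [I, Lemma 12.3], a solvable group whose derived subgroup is its unique minimal normal subgroup is either a $p$-group, or a Frobenius group with elementary abelian kernel $G'$ and abelian complement. Since $Z(G)=1$, the second alternative holds.

The complement $H$ acts faithfully and irreducibly on $G'$. By Schur's lemma,
$$G\cong\mathbb F_q\rtimes H,\qquad 1\neq H\le\mathbb F_q^\times,$$
where $q$ is a power of a prime $p$. If $q=p$, we are in case (2). Assume $q>p$.

Inducing a nontrivial character of $\mathbb F_q$ gives an irreducible character of degree $d=|H|$, with $2\le d<q$. Let $\delta$ be the distance from $d$ to $q\mathbb Z$, and $r$ its distance to $p\mathbb Z$. Then $r\le\delta\le q/2$.

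The $(q-1)/(p-1)$ subgroups of order $p$ partition the nonzero elements of $\mathbb F_q$. Applying equation (1) to $\mathbb F_q$ and to each of these subgroups gives
$$\frac{\delta(q-\delta)}{q-1}=\frac{r(p-r)}{p-1}.$$
The left side is positive, so $r\ge1$. On the other hand,
$$\frac{\delta(q-\delta)}{q-1}\ \ge\ \frac{r(q-r)}{q-1}=r\Big(1-\frac{r-1}{q-1}\Big)\ \ge\ r\Big(1-\frac{r-1}{p-1}\Big)=\frac{r(p-r)}{p-1}.$$
Equality forces $\delta=r=1$. Thus $d=q-1$ and $G\cong\mathrm{AGL}_1(q)$.

**The nonsolvable case.** The key step is the following.

**Proposition 9.** *In an irreducibly full spark group, the centralizer of every involution is abelian.*

*Proof.* Let $\kappa$ be the number of irreducible characters of odd degree. For an involution $t$, equation (1) with $A=\langle t\rangle$ gives $|\chi(t)|^2=1$ if $\chi(1)$ is odd, and $\chi(t)=0$ otherwise. Column orthogonality gives $|C_G(t)|=\kappa$.

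Let $g$ have even order. By Lemma 2, no irreducible character of odd degree vanishes at $g$. The product of these $\kappa$ character values is a Galois-invariant algebraic integer, so it is a nonzero rational integer. By the arithmetic–geometric mean inequality,
$$|C_G(g)|\ge\sum_{\chi(1)\text{ odd}}|\chi(g)|^2\ge\kappa.$$
If $t$ is the involution in $\langle g\rangle$, then $C_G(g)\le C_G(t)$. We conclude that
$$C_G(g)=C_G(t)\quad\text{whenever $t$ is an involution in }\langle g\rangle.\tag{4}$$

Next we show that a Sylow $2$-subgroup $P\ne1$ is abelian. This is clear if $P$ has exponent $2$, so suppose $G$ has an element $x$ of order $4$. Since $Z(P)$ contains an involution, $|P|$ divides $\kappa=|C_G(x)|$. Thus $x$ lies in the centre of some Sylow $2$-subgroup. After conjugation, we may assume $x\in Z(P)$.

For any involution $y\in P$, we have $(xy)^2=x^2$. By (4),
$$C_G(xy)=C_G(x^2)\ge P,$$
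so $y\in Z(P)$. Thus all involutions of $P$ are central in $P$. By (4) again, all elements of $P$ are central in $P$.

Finally, let $t$ be an involution and let $u\in C_G(t)$ have odd order. By (4), $C_G(tu)=C_G(t)$, so $u$ is central in $C_G(t)$. Hence $C_G(t)$ is the product of its centre and a Sylow $2$-subgroup. The latter is abelian, so $C_G(t)$ is abelian. ∎

Suppose now that $G$ is nonsolvable. Groups of odd order are solvable [FT], so $|G|$ is even. We use Suzuki's theorem [Su]:

> If a finite group has even order and the centralizer of every involution is abelian, then its Sylow $2$-subgroups are cyclic, or it has a normal Sylow $2$-subgroup, or it is the direct product of some $\mathrm{SL}_2(2^e)$ and an abelian group of odd order.

In the first case $G$ has a normal $2$-complement, by Burnside's theorem. In either of the first two cases, $G$ would therefore be solvable by [FT]. So the third case holds, with $e\ge2$. Since $Z(G)=1$, we get $G\cong\mathrm{SL}_2(2^e)$. Proposition 8 now gives $G\cong A_5$. This proves Theorem A. ∎

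## References

[ACM] B. Alexeev, J. Cahill, D. G. Mixon, *Full spark frames*, J. Fourier Anal. Appl. 18 (2012); arXiv:1110.3548.

[BCS] S. S. Bhattacharjee, D. Campbell, R. Shome, *Rubix: Global correspondence-free point set alignment through assignment geometry*, arXiv:2610.10408.

[FH] W. Fulton, J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[FT] W. Feit, J. G. Thompson, *Solvability of groups of odd order*, Pacific J. Math. 13 (1963).

[I] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[K] N. M. Katz, *An estimate for character sums*, J. Amer. Math. Soc. 2 (1989).

[Li] D. Li, *Explicit full-spark Gabor windows with quantitative phase retrieval*, arXiv:2609.09614.

[LPW] J. Lawrence, G. E. Pfander, D. Walnut, *Linear independence of Gabor systems in finite dimensional vector spaces*, J. Fourier Anal. Appl. 11 (2005).

[Lu] G. Lusztig, *The Discrete Series of $GL_n$ over a Finite Field*, Ann. of Math. Studies 81, Princeton, 1974.

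[M] R.-D. Malikiosis, *A note on Gabor frames in finite dimensions*, Appl. Comput. Harmon. Anal. 38 (2015).

[MO] R.-D. Malikiosis, V. Oussa, *Full spark frames in the orbit of a representation*, arXiv:1909.06223.

[OS] V. Oussa, B. Sheehan, *Dihedral group frames with the Haar property*, arXiv:1705.00085.

[Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.

[Su] M. Suzuki, *On characterizations of linear groups, I*, Trans. Amer. Math. Soc. 92 (1959).
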